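\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Positive holomorphic curvature in complex Finsler geometry]{An existence theorem for positive holomorphic curvature in complex Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a compact complex Finsler manifold with positive holomorphic curvature have Kodaira dimension $-\infty$? This is true for Hermitian metrics, and it is known for Finsler metrics under an extra condition.

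We show that the answer is no. The Kummer surface of every complex $2$-torus without elliptic curves carries a smooth strongly pseudoconvex Finsler metric with positive holomorphic curvature. It follows that almost every K3 surface carries such a metric. The construction rests on a Legendre transform of unitary invariant Finsler metrics.
\end{abstract}

\maketitle

\section{Introduction}

Positive holomorphic sectional curvature is a strong restriction on a compact Hermitian manifold. If the metric is K\"ahler, the manifold is projective and rationally connected, as conjectured by Yau and proved by Yang \cite{Y2}. Zhang recently proved the converse for surfaces \cite{Zh}. Without the K\"ahler condition rational connectedness can fail, as Lin and Ren showed on a Hopf surface \cite{LR}. One restriction holds for every Hermitian metric: the Kodaira dimension is $-\infty$ \cite{Y1}.

Wan extended this last theorem to strongly pseudoconvex complex Finsler metrics, but only under an extra condition on the metric \cite{Wan}. This left the following problem: {\em does positive holomorphic curvature of a smooth strongly pseudoconvex Finsler metric on a compact complex manifold force Kodaira dimension $-\infty$?} To our knowledge neither a proof nor a counterexample was known.

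We answer it in the negative.

\begin{theorem}\label{main}
Let $T$ be a complex torus of dimension two which contains no elliptic curve, and let $M$ be the minimal resolution of $T/\pm1$. Then $M$ carries a smooth strongly pseudoconvex complex Finsler metric whose holomorphic curvature is positive at every point and in every direction.
\end{theorem}

\begin{remark}
The surface $M$ is a K3 surface, so its canonical bundle is trivial. Hence the extra condition in \cite{Wan} cannot be dropped. By \cite{Y1}, no Hermitian metric on $M$ has positive holomorphic sectional curvature.
\end{remark}

Positivity is preserved by small deformations, and this leads to many more examples.

\begin{theorem}\label{k3}
Let $M$ be a K3 surface such that the real plane $\re H^{2,0}(M)$ contains no nonzero rational class. Then $M$ carries a smooth strongly pseudoconvex complex Finsler metric with positive holomorphic curvature.
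\end{theorem}

\begin{remark}
(1) The hypothesis holds for almost every K3 surface and for almost every quartic surface in $\C P^3$. In particular, there are non-projective K\"ahler examples which contain no compact curve at all. Both conclusions of Yau's conjecture therefore fail for Finsler metrics on K\"ahler surfaces. For Hermitian metrics on K\"ahler surfaces both hold \cite[Corollary 1.10]{Y2}.

(2) Our metrics are not convex as real norms. We do not settle the problem for strongly convex metrics, and we do not treat every K3 surface.
\end{remark}

The starting point is the work of Cui, Guo and Zhou \cite{CGZ} on Zhong's unitary invariant metrics $F=\sqrt{r\phi(t,s)}$ \cite{Zhong}. They simplified the weakly K\"ahler equation and the holomorphic curvature by passing to logarithmic derivatives of $\phi$, one of which is
\[U=s+s(t-s)\phi_s/\phi .\]
We take $p=1-U/t$ as an independent variable. This is a Legendre transform, as in toric geometry \cite{Gu}. In this variable the smoothed {\em minimum} of two metrics is still strongly pseudoconvex, and a minimum is the natural way to glue metrics of positive curvature. We use it to join a perturbed flat metric on $T/\pm1$ to a metric near the exceptional curves, following the pattern of the Kummer construction of Ricci-flat metrics \cite{Don}. The curvature may fail to be positive on a thin set inside the gluing region. We repair this by fast oscillations, in the spirit of Nash and Gromov \cite{Gr}.

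Section 2 recalls the holomorphic curvature and proves the oscillation lemma. Section 3 computes and glues unitary invariant metrics. Section 4 perturbs the flat metric of the torus. Section 5 proves Theorems \ref{main} and \ref{k3}.

\section{Preliminaries}

Let $M$ be a complex surface, and let $\pi:P\to M$ be the bundle of complex lines in $T^{1,0}M$.

\begin{definition}(See \cite{AP})
A smooth complex Finsler metric is a function $G=F^2$ on $T^{1,0}M$, smooth and positive off the zero section, with $G(z,\lambda v)=|\lambda|^2G(z,v)$ for $\lambda\in\C$. It is strongly pseudoconvex if $(\partial^2G/\partial v^\alpha\partial\bar v^\beta)$ is positive definite for $v\ne0$.
\end{definition}

Such a $G$ is a Hermitian metric on the tautological line bundle of $P$. Thus $\Theta_G=\ddb\log G$ is a well-defined Hermitian form on $T^{1,0}P$. The holomorphic curvature $K(v)$ is the largest Gaussian curvature at the origin of a holomorphic disc tangent to $v$ \cite[Section 2.5]{AP}. Lifting a disc $z(\zeta)$ to the curve $[z'(\zeta)]$ in $P$, we get
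\begin{equation}\label{K}
K(v)=-\frac{2}{G(v)}\min\{\Theta_G(X,\bar X): X\in T^{1,0}_{[v]}P,\ \pi_*X=v\}.
\end{equation}

By a {\em frame} we mean local $(1,0)$-vector fields $X,V$ on $P$ such that $V\neq0$ is vertical and $\pi_*X$ spans the line $[v]$ at each point $[v]$. Put
\[A=\Theta_G(X,\bar X),\qquad B=\Theta_G(X,\bar V),\qquad \rho=\Theta_G(V,\bar V).\]
Then $G$ is strongly pseudoconvex if and only if $\rho>0$, and in that case
\begin{equation}\label{K2}
K=\frac{2}{G(\pi_*X)}\Big(\frac{|B|^2}{\rho}-A\Big).
\end{equation}
We call $G$ {\em positive} at a point of $P$ if $\rho>0$ and $K>0$ there. Given $\rho>0$, it suffices to find one vector in (\ref{K}) on which $\Theta_G$ is negative. We also note that if $G\le G'$ near a point, with equality at that point, then $\Theta_G\le\Theta_{G'}$ there.

When $\rho$ is very small, (\ref{K2}) is positive except near the zeros of $B$. The next lemma deals with these zeros.

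\begin{lemma}\label{osc}
Let $X,V$ be a frame on an open set $O\subset P$. Let $G^\eta$, for small $\eta>0$, be smooth metrics on the tautological bundle over $O$ whose coefficients satisfy, locally uniformly,
\[A^\eta=A+O(\eta),\qquad B^\eta=B+O(\eta),\qquad C^{-1}\eta\le\rho^\eta\le C\eta,\]
where $A$ and $B$ are smooth. Suppose that $Z=\{B=0,\ A\ge0\}$ is compact and that $VB\neq0$ on $Z$. Then there are smooth real functions $\psi_\eta$, supported in a fixed compact subset of $O$, such that $e^{\psi_\eta}G^\eta$ is positive on any given compact subset of $O$ for all small $\eta$.
\end{lemma}

\begin{proof}
Choose finitely many functions $\chi_j\ge0$, compactly supported in $O$, with $\sum\chi_j>0$ on $Z$. If the supports are small, there are real functions $\phi_j$, pulled back from open subsets of $M$, such that $n_j=X\phi_j$ satisfies
\[\im(n_j\overline{VB})<0\quad\text{on }\operatorname{supp}\chi_j .\]
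Multiplying the $\phi_j$ by rapidly increasing positive constants, we arrange that $|n_j|\ne|n_k|$ on $\operatorname{supp}\chi_j\cap\operatorname{supp}\chi_k$ for $j\neq k$.

Put $\lambda=\eta^{-4/5}$ and $\psi=2\lambda^{-3/2}\re\sum_j\chi_jBe^{i\lambda\phi_j}$. The $\phi_j$ come from $M$, so
\begin{align*}
\ddb\psi(X,\bar X)&=-2\lambda^{1/2}\re(BS)+O(\lambda^{-1/2}),\\
\ddb\psi(X,\bar V)&=\lambda^{-1/2}\Gamma+O(\lambda^{-3/2}),\qquad \ddb\psi(V,\bar V)=O(\lambda^{-3/2}),
\end{align*}
where
\[S=\sum_j|n_j|^2\chi_je^{i\lambda\phi_j},\quad
\Gamma=\sum_j in_j\big(\bar V(\chi_jB)e^{i\lambda\phi_j}-\bar V(\chi_j\bar B)e^{-i\lambda\phi_j}\big).\]
Expanding the product gives
\[2\re(\Gamma S)=R+\sum_\Phi c_\Phi e^{i\lambda\Phi},\qquad R=2\sum_j|n_j|^2\chi_j\im\big(n_j\bar V(\chi_j\bar B)\big).\]
Here $\Phi$ runs over $\pm2\phi_j$ and $\pm\phi_j\pm\phi_k$ with $j\neq k$. The $c_\Phi$ do not depend on $\lambda$, and $X\Phi\ne0$ on $\operatorname{supp}c_\Phi$. On $\{B=0\}$ we have $R\le0$, with strict inequality on $Z$. After multiplying all $\chi_j$ by a large constant, we have
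\begin{equation}\label{AR}
A+R<0\quad\text{on }\{B=0\}.
\end{equation}

Let $\psi_\eta=\psi+\lambda^{-2}\sum_\Phi c_\Phi|X\Phi|^{-2}e^{i\lambda\Phi}$, and let $A',B',\rho'$ be the coefficients of $e^{\psi_\eta}G^\eta$. Since $\eta=\lambda^{-5/4}$,
\begin{gather*}
\rho'=\rho^\eta+o(\eta),\qquad B'=B+\lambda^{-1/2}\Gamma+O(\lambda^{-1}),\\
A'=A-2\lambda^{1/2}\re(BS)-\sum_\Phi c_\Phi e^{i\lambda\Phi}+o(1).
\end{gather*}
Eliminating $B$ gives $A'=A+R-2\lambda^{1/2}\re(B'S)+o(1)$. As $\lambda\rho'\to0$, the Cauchy--Schwarz inequality yields
\[A'-\frac{|B'|^2}{\rho'}\le A+R-\frac{|B'|^2}{2\rho'}+o(1).\]
On a compact set, the right side is negative near $\{B=0\}$ by (\ref{AR}), and it tends uniformly to $-\infty$ elsewhere.
\end{proof}

\section{Unitary invariant Finsler metrics}

For $z\in\C^2\setminus\{0\}$ and $v\neq0$, let $r=|v|^2$, $t=|z|^2$ and $s=|\langle z,v\rangle|^2/r$, as in \cite{CGZ}. We also put
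\begin{gather*}
\tau=\log t,\qquad a=\frac{|\langle v,z\rangle|^2}{t^2},\qquad b=\frac{|z_1v_2-z_2v_1|^2}{t^2},\\
\theta=\frac b{a+b}=1-\frac st,\qquad m=e^y=\frac ba .
\end{gather*}
Then $r=t(a+b)$, and $d=\sqrt{t\theta}$ is the distance from the origin to the line $z+\C v$. A unitary invariant metric can be written in three ways:
\[G=r\phi(t,s)=re^{\varphi(\tau,\theta)}=a\,e^{g(\tau,y)}.\]
We define its {\em momentum} by
\[p=g_y=\theta+\theta(1-\theta)\varphi_\theta=1-U/t .\]
Where $0<\theta<1$, we use the frame determined by $X\tau=1$, $Xy=0$ and $Vy=1$.

\begin{lemma}\label{levi}
In this frame,
\[A=g_{\tau\tau}+m(g_\tau-2p)+2(1-p)m^2,\quad B=g_{\tau y}+(1-p)m,\quad \rho=g_{yy}.\]
\end{lemma}

\begin{proof}
Along a holomorphic curve $z(\zeta)$ with $v=z'$, put $\alpha=\partial\tau$. Then $a=|\alpha|^2$ and $\bar\partial\alpha=b$. Also $\ddb\log b=-2b$, because $z_1z_2'-z_2z_1'$ is holomorphic. At a point where $\alpha=1$, the lifted curve has velocity $X+\kappa V$ with $\kappa=\partial y$, and $\partial\log(b/\alpha)=\kappa+m$. Hence
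\[\ddb\log a=2\re\partial(b/\alpha)=2m(m+\re\kappa).\]
Since $y=\log b-\log a$, we obtain
\begin{align*}
\ddb\log G={}&2(1-p)m(m+\re\kappa)-2pm+mg_\tau\\
&+g_{\tau\tau}+2g_{\tau y}\re\kappa+g_{yy}|\kappa|^2 .\qedhere
\end{align*}
\end{proof}

Let $E(p)=-p\log p-(1-p)\log(1-p)$. A {\em potential} is a function $\ell(\tau,p)$, smooth for $p\in[0,1]$, with $p(1-p)\ell_{pp}<1$.

\begin{theorem}\label{leg}
Strongly pseudoconvex metrics $G=re^{\varphi}$, with $\varphi$ smooth for $\theta\in[0,1]$, correspond bijectively to potentials by
\begin{equation}\label{max}
G=\max_{0\le p\le1}e^{E(p)+\ell(\tau,p)}a^{1-p}b^p .
\end{equation}
The maximum is attained at the momentum. With $q=e^{-\ell_p}$, the holomorphic curvature is $K=-2e^{p\ell_p-\ell}N[\ell]$, where
\begin{equation}\label{N}
\begin{split}
N[\ell]={}&(1-p)\ell_{\tau\tau}+pq\big[\ell_\tau-2p-2(1-p)\ell_{\tau p}\big]\\
&+pq^2\big[2p-1+p(1-p)\ell_{pp}\big].
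\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The ratio of $g_{yy}$ to its Euclidean value $\theta(1-\theta)$ is $p_\theta$. So $G$ is strongly pseudoconvex exactly when $\theta\mapsto p$ is a diffeomorphism of $[0,1]$. Let $h=g-py$ be the Legendre transform of $g$, and let $\ell=h-E$. Then (\ref{max}) holds, and
\[\ell=\tau+\varphi+p\log\frac p\theta+(1-p)\log\frac{1-p}{1-\theta},\qquad \theta=\frac{pq}{1-p+pq}.\]
The first formula shows that $\ell$ is smooth. The second gives
\[\theta_p=q\,\frac{1-p(1-p)\ell_{pp}}{(1-p+pq)^2}.\]
Thus $\ell$ is a potential. Conversely, the same formulas define a smooth $\varphi$ from any potential.

The Legendre transform satisfies $y=-h_p$, $g_\tau=h_\tau$, $g_{yy}=-1/h_{pp}$, $g_{\tau y}=h_{\tau p}g_{yy}$ and $g_{\tau\tau}=h_{\tau\tau}+h_{\tau p}^2g_{yy}$. By Lemma \ref{levi},
\[A-\frac{B^2}\rho=h_{\tau\tau}+m[h_\tau-2p-2(1-p)h_{\tau p}]+(1-p)m^2[2+(1-p)h_{pp}].\]
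Now substitute $m=pq/(1-p)$ and $e^{-g}=(1-p)e^{p\ell_p-\ell}$ in (\ref{K2}). The cases $p=0,1$ follow by continuity.
\end{proof}

The Hermitian metric $e^{u}a+e^{w}b$ has potential $(1-p)u+pw$. In particular, the Euclidean metric has potential $\tau$. We shall use three special cases of (\ref{N}):
\begin{equation}\label{ends}
\begin{gathered}
N[\ell]\big|_{p=0}=\ell_{\tau\tau},\qquad N[\ell]\big|_{p=1}=q(\ell_\tau-2+q),\\
N[f(\tau)]=(1-p)f''+p(f'-1).
\end{gathered}
\end{equation}

\begin{lemma}\label{cap}
The metric $G_2=e^{3-t^2}(t^2a+b)$, with potential
\[\ell_2=3-t^2+2(1-p)\tau,\]
extends to a smooth Hermitian metric on the minimal resolution of $\C^2/\pm1$, and it is positive everywhere.
\end{lemma}

\begin{proof}
In the chart $(x,w)=(z_1^2,z_2/z_1)$ of the resolution, put $n=1+|w|^2$. Then $t^2=n^2|x|^2$, $b=|dw|^2/n^2$ and $t^2a=|\frac n2dx+x\bar w\,dw|^2$. This proves the extension, since the other chart is similar. We have $q=t^2$, and (\ref{N}) gives
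\[N[\ell_2]=t^2\{-4+10p-8p^2+pt^2(2p-3)\}\le-\tfrac78t^2 .\]
Hence $K\ge\frac74e^{t^2-3}$. By continuity this also holds over the exceptional curve.
\end{proof}

We now glue two metrics $G_1,G_2$ with potentials $\ell_1,\ell_2$. Write $h_i=E+\ell_i$ and $G_i=ae^{g_i}$, and suppose that $\delta=\ell_1-\ell_2$ satisfies $\delta_p<0$. Fix a smooth convex function $\mu$ with $\mu(x)=0$ for $x\le-1$, $\mu(x)=x$ for $x\ge1$, and $\mu''>0$ on $(-1,1)$. Define
\[\ell^\eta=\ell_1-\eta\,\mu(\delta/\eta),\qquad \ell^{[\sigma]}=(1-\sigma)\ell_1+\sigma\ell_2\quad(0\le\sigma\le1).\]
These are potentials because $\mu''\ge0$. Denote their metrics by $G^\eta=ae^{g^\eta}$ and $G^{[\sigma]}$. We have $G^\eta=G_1$ where $\delta\le-\eta$, and $G^\eta=G_2$ where $\delta\ge\eta$. Here $\delta$ is evaluated at the momentum of $G^\eta$. We call the set where $|\delta|\le\eta$ the {\em layer}.

On the open set $J=\{\tau:\delta(\tau,1)<0<\delta(\tau,0)\}$, let $p_*(\tau)$ be the zero of $\delta(\tau,\cdot)$. Put
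\[y_i(\tau)=-h_{i,p}(\tau,p_*),\qquad g^0=h_1(\tau,p_*)+p_*y,\qquad G^0=ae^{g^0}.\]
Then $y_2<y_1$. The function $g_i-g^0$ is nonnegative and vanishes only on $\{y=y_i\}$, where its second $y$-derivative is positive. The {\em wall} is the open set
\[\mathcal W=\{\tau\in J,\ y_2(\tau)<y<y_1(\tau)\}.\]
By Lemma \ref{levi}, the coefficients of $G^0$ satisfy
\begin{equation}\label{B0}
\rho=0,\qquad B=p_*'+(1-p_*)e^y,\qquad VB=(1-p_*)e^y>0 .
\end{equation}

\begin{lemma}\label{glue}
\begin{enumerate}
\item At any point put $\sigma=\mu'(\delta/\eta)$. Then $G^\eta\le e^cG^{[\sigma]}$ for a constant $c$, with equality at that point. The two metrics have the same momentum there.
\item Over a compact subset of $J$, in the layer and for small $\eta$,
\[|g^\eta-g^0|+|g^\eta_y-g^0_y|\le C\eta,\qquad g^\eta_{yy}\ge\eta/C .\]
\item On compact subsets of $\mathcal W$, we have $g^\eta=g^0+O(\eta)$ in $C^2$.
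\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\mu$ lies above its tangent lines. So $\ell^\eta\le\ell^{[\sigma]}+c$, with equality and equal first derivatives at the given $(\tau,p)$. Now use (\ref{max}).

(2) Let $h^\eta=E+\ell^\eta$. In the layer, $p-p_*=O(\eta)$, $y$ is bounded, and $|h^\eta_{pp}|\le C/\eta$. The estimates follow from $g^\eta=h^\eta+py$, $g^\eta_y=p$ and $g^\eta_{yy}=-1/h^\eta_{pp}$.

(3) Write $p=p_*+\eta x$. Then $\delta/\eta$ is smooth in $(\tau,x,\eta)$, up to $\eta=0$. At $\eta=0$, the equation $y=-h^\eta_p$ becomes
\[y=y_1+(y_2-y_1)\,\mu'\big(x\,\delta_p(\tau,p_*)\big).\]
On $\mathcal W$ this has a nondegenerate solution $x$. By the implicit function theorem, $x$ is smooth in $(\tau,y,\eta)$. Hence so is $g^\eta=h_1-\eta\mu(\delta/\eta)+py$.
\end{proof}

\section{Perturbation of the flat metric}

Let $T=\C^2/\Lambda$ contain no elliptic curve. After scaling, the unit balls about the points of $\frac12\Lambda$ are disjoint. In each ball we use the functions $t,\tau,d$ of Section 3, centred at that point. In $P_T=T\times\C P^1$, let $\Omega$ and $\mathcal C$ be the unions, over the sixteen balls, of
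\[\{d<\tfrac1{100},\ -5<\tau<-4\}\quad\text{and}\quad\{d\le\tfrac1{200},\ t\le e^{-1}\}\]
respectively. For a real function $\psi$ on $P_T$ and $|v|=1$, put
\[L\psi(z,[v])=\partial_\zeta\partial_{\bar\zeta}\psi(z+\zeta v,[v])\big|_{\zeta=0}.\]
Testing (\ref{K}) on straight lines shows that $e^\psi|v|^2$ is positive wherever it is strongly pseudoconvex and $L\psi<0$.

We call $\psi$ {\em even} if $\psi(-z,[v])=\psi(z,[v])$. We say that it has {\em degree at most $n$} if every $\psi(z,\cdot)$ is a sum of spherical harmonics of degree at most $n$.

\begin{proposition}\label{torus}
There are an integer $n$ and a sequence of smooth even functions $\psi$ of degree at most $n$, tending to zero in $C^\infty$, such that $e^\psi|v|^2$ is positive on $P_T\setminus\Omega$ and $L\psi<0$ on $\mathcal C\setminus\Omega$.
\end{proposition}

\begin{proof}
The {\em leaf} through $(z,[v])$ is $\{(z+\zeta v,[v]):\zeta\in\C\}$. Let $\mathcal T$ be the union of the leaves which miss $\Omega$. A leaf meets $\Omega$ exactly when it passes at distance less than $\frac1{100}$ from a $2$-torsion point. So $\mathcal T\cap\mathcal C=\emptyset$.

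Let $\Lambda^*$ be the lattice of real linear forms which are integral on $\Lambda$. For $0\ne\xi\in\Lambda^*$, let $v_\xi$ be a unit vector spanning the complex line in $\ker\xi$. As $T$ has no elliptic curve, the forms in $\Lambda^*$ vanishing on a given complex line have rank at most one. So a leaf is either dense in $T\times\{[v]\}$, or has direction $v_\xi$ and is dense in a level set of a primitive $\xi$ modulo $\mathbb Z$. It follows that $\mathcal T$ is the disjoint union of the compact sets
\[\mathcal T_\xi=\big\{(z,[v_\xi]):\ \xi(z)\in[\tfrac{|\xi|}{100},\tfrac12-\tfrac{|\xi|}{100}]+\mathbb Z\big\},\]
taken over the finitely many primitive $\xi$ with $|\xi|\le25$. The involution exchanges $\mathcal T_\xi$ and $\mathcal T_{-\xi}$. Let $\Delta(v)$ be the distance from $[v]$ to these finitely many directions, or $\Delta=1$ if there are none.

{\em Step 1: barriers.} We claim that for every compact $Q\subset P_T\setminus(\mathcal T\cup\Omega)$ there is an even function $k$ which vanishes near $\mathcal T$, with $Lk\le0$ outside $\Omega$ and $Lk<0$ on $Q$.

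Given $(z,[v])\in Q$, choose $\zeta_1$ with $(z+\zeta_1v,[v])\in\Omega$, and choose $R>|\zeta_1|$. Consider the function
\[-\exp\big(-C/(R^2-|\zeta-\zeta_1|^2)\big)\]
on the disc $|\zeta-\zeta_1|<R$, extended by zero. For large $C$, it is strictly superharmonic in this disc outside any prescribed small disc about $\zeta_1$. Extend it to nearby affine lines in $\C^2$, and multiply by a nonnegative cutoff function on the space of lines, supported on lines for which the small disc lies over $\Omega$. Then sum over $\Lambda$ and $\pm1$. The support of the result lies on leaves which meet $\Omega$. A finite sum of such functions proves the claim.

{\em Step 2: the main term.} Take an even function which equals $-\xi(z)^2$ near each $\mathcal T_\xi$, where $\xi(z)$ is chosen in $(0,\frac12)$. There its $L$ equals $-2|\partial\xi(v)|^2$. Adding a large multiple of a barrier, we get an even function $\psi_1$ such that
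\begin{equation}\label{psi1}
L\psi_1\le-c\Delta^2\ \text{ outside }\Omega,\qquad L\psi_1<0\ \text{ on }\mathcal C\setminus\Omega,
\end{equation}
with $c>0$, and $\psi_1=-\xi^2$ near $\mathcal T_\xi$.

Truncate the expansion of $\psi_1$ in spherical harmonics at a high degree. Then restore its $2$-jets along the fibres at the directions $[v_\xi]$ by Hermite interpolation. These operations commute with differentiation in $z$, so they change $L\psi_1$ by an arbitrarily small multiple of $\Delta^3$. We may therefore assume that $\psi_1$ has finite degree, that (\ref{psi1}) holds, and that $\psi_1=-\xi^2+O(\Delta^3)$ near $\mathcal T_\xi$.

{\em Step 3: the set $\mathcal T$.} Fix a small $\eps>0$. For each pair $\pm\xi$, use unitary coordinates with $v_\xi=(1,0)$, and write $v=(1,w)$. The homomorphism $\Lambda^*\to\C$, $\xi'\mapsto\nu=2\pi\,\partial\xi'/\partial z_1$, has kernel $\mathbb Z\xi$. Its image has rank three, so it is not discrete. Hence we may choose $\xi'$ with $0<|\nu|^2<c\eps/2$.

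Let $\chi$ be a cutoff function on $\mathbb R/\mathbb Z$, independent of $\eps$, which equals $1$ on the interval defining $\mathcal T_\xi$ and is supported very close to it. Put
\[f(z)=\chi(\xi(z))e^{2\pi i\xi'(z)},\qquad\text{so that}\qquad f_{z_1}=i\nu f,\quad f_{z_1\bar z_1}=-|\nu|^2f .\]
Fix a complex function $\omega$ of finite degree on $\C P^1$ which is $w+O(|w|^3)$ at $[v_\xi]$ and $O(\Delta^3)$ at the other directions in our finite set. Let $\psi_2$ be the sum of the functions $2\re(\bar\omega f)$ and of their reflections under $z\mapsto-z$. Its degree does not depend on $\eps$.

Consider the metric $e^{\eps\psi_1+\eps_2\psi_2}|v|^2$ for $\xi(z)\in\operatorname{supp}\chi$ and $|w|\le w_0$, where $w_0$ is small and fixed. Test it on
\[X=\partial_{z_1}+w\partial_{z_2}+\kappa\partial_w,\qquad \kappa=-i\eps_2\nu f .\]
The Euclidean metric contributes at most $|\kappa|^2$. The term $\eps\psi_1$ contributes at most $-c\eps|w|^2/2$, up to the error below. The term $\eps_2\psi_2$ contributes $-2|\kappa|^2-2\eps_2|\nu|^2\re(\bar wf)$, up to the same error. Thus, outside $\Omega$,
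\[\Theta(X,\bar X)\le-|\kappa|^2-\tfrac12c\eps|w|^2+2|\nu||\kappa||w|+O(\eps_2)(|\kappa|^2+|w|^2).\]
For small $\eps_2$ the right side is negative definite in $(|\kappa|,|w|)$.

Cut $\kappa$ off to zero in $w_0/2\le|w|\le w_0$, where the term $-c\eps|w|^2/2$ dominates. Do the same on the reflected regions. Everywhere else take $\kappa=0$. There $L\psi_2=O(\Delta^2)$, so (\ref{psi1}) dominates. We obtain a continuous field of test directions on which $\Theta\le0$ outside $\Omega$. Equality is possible only on the set
\[Q=\bigcup_\xi\{(z,[v_\xi]):\chi(\xi(z))=\chi(-\xi(z))=0\}\setminus\Omega,\]
and $\kappa=0$ there.

{\em Step 4.} The set $Q$ is compact, disjoint from $\mathcal T$, and independent of $\eps$. By Step 1 and truncation, there is a fixed even function $\psi_3$ of finite degree with $L\psi_3<0$ on $Q$. For $0<\eps_3\ll\eps_2$, the function
\[\psi=\eps\psi_1+\eps_2\psi_2+\eps_3\psi_3\]
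makes $\Theta$ strictly negative on our test directions outside $\Omega$. As $\eps\to0$, choose $\eps_2,\eps_3$ so small that $\psi/\eps\to\psi_1$ in $C^\infty$. Then $e^\psi|v|^2$ is strongly pseudoconvex, and $L\psi<0$ on $\mathcal C\setminus\Omega$ by (\ref{psi1}).
\end{proof}

\section{Positive holomorphic curvature on K3 surfaces}

The metric of Proposition \ref{torus} may fail to be positive in $\Omega$. We shall glue in the metric of Lemma \ref{cap} in such a way that $\Omega$ is discarded.

\begin{proof}[Proof of Theorem \ref{main}]
All objects below are even, so they descend to $M$. We make the same construction in each of the sixteen balls.

{\em Step 1: an invariant outer metric.} Let $\psi_0=-b_0(d)k(t)$, with the following factors. The function $b_0\ge0$ equals $1$ for $d\le\frac1{400}$ and is positive exactly for $d<\frac1{200}$. The smooth function $k$ equals $t$ for $t\le e^{-5}$, equals $\exp(-C/(e^{-1}-t))$ for $e^{-4}\le t<e^{-1}$, and vanishes for $t\ge e^{-1}$. Since $d$ is constant on leaves,
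\[L\psi_0=-b_0(d)\big((t-d^2)k''+k'\big).\]
For large $C$, we have $L\psi_0\le0$ outside $\Omega$, and
\begin{equation}\label{psi0}
L\psi_0<0\quad\text{on }\{d<\tfrac1{200},\ t<e^{-1}\}\setminus\Omega .
\end{equation}
The support of $\psi_0$ lies in $\mathcal C$. Fix a small $\eps_0>0$ and put $G_1=e^{\eps_0\psi_0}|v|^2$. Its potential $\ell_1$ is $C^2$-close to $\tau$, and it equals $\tau-\eps_0t$ for $\tau\le-12$.

We modify $G_1$ for $\tau\le-13$. Choose a smooth $\gamma(\tau)>0$ with $\gamma=\eps_0t$ for $\tau\ge-13$, with $-\frac14\le\gamma'/\gamma\le1$, and with $\gamma'/\gamma=-\frac14$ for $\tau\ll0$. For $\tau\le-12$ let $\ell_1=f(\tau)$, where $f'=1-\gamma$ and $f=\tau-\eps_0t$ on $[-13,-12]$. Then $f\ge\tau-\eps_0t$, and $f\to+\infty$ as $\tau\to-\infty$. By (\ref{ends}),
\begin{equation}\label{deep}
N[f]=-(1-p)\gamma'-p\gamma<0\quad\text{for }p\ge\tfrac13 .
\end{equation}

Take $G_2$ from Lemma \ref{cap}, and consider $\delta=\ell_1-\ell_2$ for $\tau\le-1$. For $\tau\ge-13$ it is $C^2$-close to $t^2-3-(1-2p)\tau$. For $\tau\le-12$ it equals $f+t^2-3-2(1-p)\tau$. Therefore:
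\begin{enumerate}
\item[(a)] $\delta_p<0$, and $\delta\to+\infty$ uniformly as $\tau\to-\infty$;
\item[(b)] $\delta(\tau,0)$ has exactly one zero $\tau_1\in(-4,-2)$, and $\delta<0$ for $\tau>\tau_1$;
\item[(c)] $\delta(\tau,1)<0$ for $\tau\ge-13$;
\item[(d)] $\delta>0$ for $-5\le\tau\le-4$, $p\le\frac1{16}$, and also for $\tau\le-12$, $p\le\frac13$.
\end{enumerate}

Let $p_i$ be the momentum of $G_i$. Let $P_1\subset P$ consist of the points with $\delta(\tau,p_1)\le0$, together with all points outside the balls $\{\tau<-1\}$. Let $P_2$ consist of the points with $\delta(\tau,p_2)\ge0$, together with all points over the exceptional curves. Both sets are compact. On $\Omega$ we have $\theta\le10^{-4}e^5<\frac1{60}$, so (d) shows that $P_1$ misses $\Omega$. By (d) and (\ref{deep}), $G_1$ is positive on $P_1\cap\{\tau\le-12\}$.

We also need to know that the metrics $G^{[\sigma]}$ are positive at the ends of the zero set of $\delta$:
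\begin{equation}\label{tips}
N[\ell^{[\sigma]}]<0\quad\text{if }\ \delta(\tau,p)=0,\ \ p\in\{0,1\},\ \ \sigma\in[0,1].
\end{equation}
If $p=0$, then $\tau=\tau_1$. Both metrics are positive there, by (\ref{psi0}) and Lemma \ref{cap}, and $N=\ell_{\tau\tau}$ is linear in $\ell$. If $p=1$, then $\tau<-13$. There $q=t^{2\sigma}\le1$ and $\ell^{[\sigma]}_\tau=(1-\sigma)f'-2\sigma t^2<1$, so (\ref{ends}) applies.

{\em Step 2: perturbing the outer metric.} Let $\chi_0$ be a unitary invariant cutoff function which vanishes on $\{d\le\frac1{400},\ t\le e^{-2}\}$ and equals $1$ outside a compact subset of $\{d<\frac1{200},\ t<e^{-1}\}$. Take $\psi$ from Proposition \ref{torus} and put
\[\tilde\psi=\chi_0\psi,\qquad \tilde G_1=e^{\tilde\psi}G_1 .\]
For small $\psi$, the metric $\tilde G_1$ is positive on $P_1$. Indeed, it equals $G_1$ for $\tau\le-12$. On the rest of $\operatorname{supp}(1-\chi_0)$ we use (\ref{psi0}). On the rest of $\mathcal C$ we have $L(\eps_0\psi_0+\psi)<0$. Outside $\mathcal C$ the metric is $e^\psi|v|^2$.

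{\em Step 3: gluing.} We use the notation of Lemma \ref{glue}. Since $p_*\to0$ as $\tau\uparrow\tau_1$, we can choose $\tau_2<\tau_1$ such that $d<\frac1{400}$ on $\{y\le y_1\}$ for $\tau_2\le\tau<\tau_1$. Let $I=[-13,\tau_2]\subset J$. Away from the interior of $I$, the function $\tilde\psi$ vanishes near the closure of $P\setminus P_1$.

Over $I$, the function $w=(z_1v_2-z_2v_1)/\langle v,z\rangle$ is a holomorphic coordinate on each fibre, and $y=\log|w|^2$. On the circle $\{y=y_1\}$, both $\tilde\psi$ and $\tilde\psi_y$ are trigonometric polynomials of degree at most $n$ in $\arg w$. So there is a unique function $H$, harmonic in $w\in\C^*$, which has the same value and the same $y$-derivative as $\tilde\psi$ on this circle. It is a combination of $1$, $y$, $w^{\pm j}$ and $\bar w^{\pm j}$ with $j\le n$, and it is smooth in $z$. The quotient
\[\varrho=\frac{\tilde\psi-H}{g_1-g^0}\]
is then smooth. Because $n$ is fixed, $H$ and $\varrho$ tend to zero with $\psi$, in $C^\infty$ on bounded ranges of $y$.

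Let $\chi_1(y)$ equal $1$ for $y\ge\min_Iy_2-1$ and vanish for $y\ll0$. Define
\begin{equation}\label{hat}
\hat G^\eta=G^\eta\exp\big(\chi_1\{H+\varrho\,(g^\eta-g^0)\}\big)\quad\text{over }I,
\end{equation}
and $\hat G^\eta=e^{\tilde\psi}G^\eta$ elsewhere, where $G^\eta=G_1$ outside the balls. For small $\eta$, the two definitions agree near the ends of $I$. Where $\delta\le-\eta$, we have $\hat G^\eta=\tilde G_1$. Where $\delta\ge\eta$, we have $\hat G^\eta=\tilde G_2$, a metric which does not depend on $\eta$, tends to $G_2$ with $\psi$, and equals $G_2$ near the exceptional curves. Thus $\hat G^\eta$ is a smooth Finsler metric on $M$.

In the layer over $I$ we have $\chi_1=1$, and $H$ is harmonic on the fibres. By Lemma \ref{glue}(2), the coefficient $\rho$ of $\hat G^\eta$ there is
\[(1+\varrho)g^\eta_{yy}+O(\|\varrho\|_{C^2}\,\eta),\]
with constants independent of $\psi$ and $\eta$. We now fix $\psi$ so small that the following hold.
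\begin{enumerate}
\item[(i)] $\tilde G_i$ is positive on $P_i$ for $i=1,2$.
\item[(ii)] In the layer over $I$, $|\varrho|<\frac12$ and $\rho\ge c\eta$ for all small $\eta$.
\item[(iii)] The coefficient $B$ of $e^HG^0$ satisfies $VB\ne0$ on $\mathcal W$.
\end{enumerate}
In (iii) we use (\ref{B0}), and we set $H=0$ off $I$. By (i) and (ii), $\hat G^\eta$ is strongly pseudoconvex.

{\em Step 4: the curvature outside the wall.} We claim that there are a compact set $Q\subset\mathcal W$ and $c>0$ such that $\hat G^\eta$ has $K\ge c$ outside $Q$ for all small $\eta$.

Otherwise there are $\eta_j\to0$ and points $x_j\to x\notin\mathcal W$ at which $\limsup K\le0$. By (i), we may assume that $x_j$ lies in the layer. We may also assume that the momenta $p_j$ and the numbers $\sigma_j=\mu'(\delta/\eta_j)$ converge, to $p$ and $\sigma$. Then $\delta(\tau,p)=0$. By Lemma \ref{glue}(1),
\begin{equation}\label{touch}
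\Theta_{G^{\eta_j}}(x_j)\le\Theta_{G^{[\sigma]}}(x)+o(1).
\end{equation}
If $p\in\{0,1\}$, then $\hat G^\eta=G^\eta$ near $x$, and (\ref{touch}) and (\ref{tips}) give a contradiction.

So $0<p<1$, and at $x$ we have $y=(1-\sigma)y_1+\sigma y_2$. Since $x\notin\mathcal W$, either $\sigma=0$ or $\sigma=1$. Put $i=1$ or $i=2$ accordingly, so that $x\in P_i$. By Lemma \ref{glue}(1), the $1$-jet of $g^{\eta_j}-g^0$ at $x_j$ converges to that of $g_i-g^0$ at $x$, which is zero. Hence (\ref{hat}), (\ref{touch}) and $1+\varrho>0$ give
\begin{align*}
\Theta_{\hat G^{\eta_j}}(x_j)&=(1+\varrho)\Theta_{G^{\eta_j}}-\varrho\,\Theta_{G^0}+\ddb H+o(1)\\
&\le(1+\varrho)\Theta_{G_i}-\varrho\,\Theta_{G^0}+\ddb H+o(1)=\Theta_{\tilde G_i}(x)+o(1).
\end{align*}
Off $I$ the same holds with $H=\varrho=0$. This contradicts (i) and proves the claim.

{\em Step 5: the curvature in the wall.} Let $A,B$ be the coefficients of $e^HG^0$ on $\mathcal W$. By Lemma \ref{glue}(2),(3) and by (ii), the coefficients of $\hat G^\eta$ satisfy, on compact subsets of $\mathcal W$,
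\[A^\eta=A+O(\eta),\qquad B^\eta=B+O(\eta),\qquad C^{-1}\eta\le\rho^\eta\le C\eta .\]
At a zero of $B$ outside $Q$ we have $|B^\eta|^2/\rho^\eta=O(\eta)$. So Step 4 and (\ref{K2}) give $A<0$ there. Therefore $\{B=0,\ A\ge0\}$ is a closed subset of $Q$, and it is compact.

By (iii), Lemma \ref{osc} applies with $O=\mathcal W$. It gives functions $\psi_\eta$ supported in a fixed compact set $Q'\subset\mathcal W$ such that $e^{\psi_\eta}\hat G^\eta$ is positive on $Q\cup Q'$ for small $\eta$. Outside $Q\cup Q'$ the metric is unchanged, and it is positive by Step 4.
\end{proof}

For Theorem \ref{k3} we use two known results. The first is the Torelli theorem \cite[Chapters 6 and 7]{Hu}: the periods of the small deformations of a K3 surface fill an open subset of the period domain, and two K3 surfaces with Hodge isometric $H^2(\cdot,\mathbb Z)$ are isomorphic. The second is due to Verbitsky \cite{Ve}: if the positive $2$-plane corresponding to a period contains no nonzero rational vector, then the orbit of this period under the isometry group of the K3 lattice is dense in the period domain.

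\begin{proof}[Proof of Theorem \ref{k3}]
A very general $2$-torus contains no elliptic curve. Let $M_0$ be its Kummer surface, with the metric of Theorem \ref{main}. View this metric as a Hermitian metric on the tautological line bundle, and extend it smoothly over the projectivized relative tangent bundle of the Kuranishi family of $M_0$. The conditions $\rho>0$ and $K>0$ are open, so they hold on all nearby fibres. The periods of these fibres fill an open set. By Verbitsky's theorem, this set meets the orbit of the period of $M$. By the Torelli theorem, $M$ is isomorphic to one of these fibres.
\end{proof}

\end{document}
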